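# A converse to O'Grady's theorem on HK moduli spaces of projective bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Grady realized hyperkähler (HK) manifolds of Type $K3^{[a^2+1]}$ as moduli spaces of projective bundles on fourfolds of Type $K3^{[2]}$. He asked which HK manifolds arise from sheaves on HK manifolds, and whether there is an expected dimension. Let $W$ be a HK manifold which is the normalization of a component of a moduli space of stable projectively hyperholomorphic bundles on $X$, of Type $K3^{[n]}$. We show that the Donaldson–Mukai map embeds $H^2(X)$ in $H^2(W)$. By recent classification results, $W$ is then of Type $K3^{[m]}$ unless $8\le\dim W\le18$. If $W$ is of Type $K3^{[m]}$, we prove that either $(m-1)(n-1)$ is a square or the moduli space has more than $2^{45}$ components. For an irreducible moduli space we prove that $H^2(W;\mathbb Z)$ is an overlattice of the kernel of the twisting class, and we deduce a dimension formula. For $n=2$ the resulting bound is attained by O'Grady's manifolds.

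## 1. Introduction

### 1.1. Main results

A $\mathbb P^{r-1}$-bundle $\mathcal P$ on a HK manifold $X$ has characteristic classes
$$\eta_r(\mathcal P)\in H^2(X;\mathbb Z)/rH^2(X;\mathbb Z),\qquad \Delta(\mathcal P)=c_2(\mathfrak g(\mathcal P)),$$
where $\mathfrak g(\mathcal P)$ is the adjoint vector bundle. Fix a mock Mukai vector $\overline{\mathbf w}=(r,\eta,s)$ as in [OG2]. We always assume that $s$ is a rational linear combination of $c_2(X)$ and the class dual to the Beauville–Bogomolov–Fujiki (BBF) form $q_X$.

Let $\omega$ be a *generic* Kähler class, meaning that $\omega^\perp\cap H^{1,1}_{\mathbb Z}(X)=0$. Let $M_{\overline{\mathbf w}}(X,\omega)$ be the moduli space of $\omega$ slope stable $\mathbb P^{r-1}$-bundles with $\eta_r=\eta$ and $\Delta=s$. The moduli space is constant on the open chambers of [OG2, §2.3], so our results also cover polarizations which lie on no wall.

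A *HK component* is a compact irreducible component $Y\subset M_{\overline{\mathbf w}}(X,\omega)$ of positive dimension whose normalization $W$ is a HK manifold. Contracting the Künneth $(2,2)$-component of the discriminant of the universal bundle with $q_X$ gives the *Donaldson–Mukai map*
$$\lambda_Y\colon H^2(X;\mathbb Q)\longrightarrow H^2(W;\mathbb Q).$$

**Theorem 1.1.** *Let $X$ be a HK manifold, and let $Y$ be a HK component with normalization $W$.*

1. *$\lambda_Y$ is an injective morphism of Hodge structures, and $q_W\circ\lambda_Y=c(Y)\,q_X$ for a positive rational number $c(Y)$.*
2. *If $X$ is of Type $K3^{[n]}$ with $n\geq2$, then $W$ is of Type $K3^{[m]}$ with $m\ge2$, or else $8\le\dim W\le18$.*
3. *If $X$ is of Type OG10, then $8\le\dim W\le18$.*

Items (2) and (3) combine Item (1) with the results of Guan and of Fu, Wang and Zheng recalled in Theorem 5.1. Our main results concern $c(Y)$ and the integral cohomology of $W$. Let $\nu(Y)$ be the number of irreducible components of $M_{\overline{\mathbf w}}(X,\omega)$ which are homeomorphic to $Y$.

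**Theorem 1.2.** *Let $X$ be of Type $K3^{[n]}$ with $n\ge2$, and let $Y$ be a HK component whose normalization $W$ is of Type $K3^{[m]}$ or OG10. If a prime $p$ occurs in $c(Y)$ with odd exponent, then $\nu(Y)>p^{45}$. In particular, if $\nu(Y)\le2^{45}$ the following hold.*

1. *A rational multiple of $\lambda_Y$ is an isometric embedding.*
2. *If $W$ is of Type $K3^{[m]}$, then $(m-1)(n-1)$ is a square.*

Let $N$ be the order of $\eta$, which divides $r$, and let
$$K_\eta:=\{x\in H^2(X;\mathbb Z)\mid q_X(x,\eta)=0\text{ in }\mathbb Z/r\mathbb Z\}.$$
The index of $K_\eta$ in $H^2(X;\mathbb Z)$ divides $N$.

**Theorem 1.3.** *With hypotheses as in Theorem 1.2, suppose that $\nu(Y)=1$. This holds, for instance, if the moduli space is irreducible. Then there is a positive rational multiple $\varphi$ of $\lambda_Y$ which is isometric and satisfies*
$$\varphi(K_\eta)\subset H^2(W;\mathbb Z).$$
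*If $W$ is of Type $K3^{[m]}$, then*
$$\dim W=2+2(n-1)\left(\frac{[H^2(X;\mathbb Z):K_\eta]}{[H^2(W;\mathbb Z):\varphi(K_\eta)]}\right)^{2}\le 2+2(n-1)N^2.\tag{1.1}$$

**Corollary 1.4.** *Let $X$ be of Type $K3^{[2]}$, and let $Y$ be a HK component whose normalization $W$ is of Type $K3^{[m]}$. (The last condition is automatic unless $8\le\dim W\le18$.)*

1. *If $\nu(Y)\le2^{45}$, then $m=a^2+1$ for a positive integer $a$.*
2. *If $\nu(Y)=1$, then $a$ divides $N$. If moreover $N$ is even, then $2a$ divides $N$.*
3. *If $\nu(Y)=1$ and $\eta=0$, then $W$ is bimeromorphic to $X$.*

**Remark 1.5.** The component of [OG2, Thm. 1.1] has $N=2a$ and $m=a^2+1$, so it attains the bound in Item (2). The two indices in (1.1) are $2a$ and $2$ in that case, see [OG2, §6.4].

Part of the above holds for sheaves which are not modular. Let $T(X)$ denote the transcendental lattice.

**Theorem 1.6.** *Let $(X,h)$ be a very general polarized HK variety of Type $K3^{[n]}$ with $n\ge2$. Let $M$ be the moduli space of $h$-semistable sheaves whose Chern character is a given polynomial in $h$ and the Chern classes of $X$. Suppose that $M$ is irreducible with HK normalization $W$, and that there is a nonzero morphism of Hodge structures $T(X)_{\mathbb Q}\to H^2(W;\mathbb Q)$.*

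1. *$W$ is of Type $K3^{[m]}$, or else $8\le\dim W\le18$.*
2. *If $W$ is of Type $K3^{[m]}$ or OG10, then $T(X)$ is Hodge isometric to a sublattice of finite index of $T(W)$.*

**Remark 1.7.** These results fall short of a complete answer to O'Grady's questions. We do not identify $W$ when $8\le\dim W\le18$, and we do not know whether the hypotheses on $\nu(Y)$ can be dropped. For projective $X$ and $W$, a component with $c(Y)$ not a square would give an algebraic Hodge similitude with non-square multiplier. Such similitudes are known to be algebraic only in special cases, see [Va].

### 1.2. Background and motivation

The second cohomology of a smooth projective moduli space of sheaves on a $K3$ surface is described isometrically by the Mukai lattice [Mu, OG1, Yo]. For two-dimensional moduli spaces, Mukai proved that the transcendental lattice of the surface embeds in that of the moduli space. Căldăraru [Ca] identified the image with the kernel of a Brauer class. Theorems 1.3 and 1.6 are higher-dimensional counterparts of these facts.

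In higher dimension, HK moduli spaces of bundles appear in the work of Markman [Ma3], Bottini [Bo] and O'Grady [OG2]; see also [BBMVZ]. Bottini's are of Type OG10, so some exception is needed in Theorem 1.1(2).

In [OG2] the isometry comes from a computation of the Chern classes of an explicit universal bundle. O'Grady points out [OG2, Rmk. 1.4] that the existence of an isometry forces $(m-1)(n-1)$ to be a square. However, the BBF forms of Types $K3^{[m]}$ and $K3^{[n]}$ are *similar* over $\mathbb Q$ for all $m,n\ge2$. Hence Hodge theory alone does not exclude any value of $m$. Our aim is to obtain the isometry without any description of the bundles.

The transport of bundles along twistor families is due to Verbitsky [Ve1], and we use it as in [Ma2, Ma3, OG2]. Theorem 1.1(1) is a fairly direct consequence of that theory. The new step is the study of the monodromy orbit of a lattice attached to a component.

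### 1.3. Outline of the proofs

A chain of twistor families from $X$ to $X'$ identifies the moduli spaces on $X$ and $X'$ as topological spaces, together with their universal bundles. The Donaldson–Mukai map is topological, and it sends the period of each $X'$ to an isotropic class. It follows that it is a similitude.

To a HK component we attach the lattice
$$L(Y):=\lambda_Y^{-1}\big(H^2(W;\mathbb Z)\big)\subset H^2(X;\mathbb Q).$$
A closed chain of twistor families which fixes $\eta$ permutes the components. Hence the orbit of $L(Y)$ under the stabilizer of $\eta$ in the monodromy group has at most $\nu(Y)$ elements.

This stabilizer contains the Eichler transvections of a unimodular sublattice of rank $20$. If $p$ occurs in $c(Y)$ with odd exponent, then $L(Y)$ determines a totally singular subspace of $\mathbb F_p^{20}$ of dimension at least $8$, and such a subspace has a very large orbit. If $L(Y)$ is invariant, the transvections produce a multiple of $K_\eta$ inside it.

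### 1.4. Organization of the paper

Section 2 deals with the transport of moduli spaces, and Section 3 with the Donaldson–Mukai map. Section 4 contains the lattice theory. The main results are proved in Section 5.

### 1.5. Notation

HK manifolds are compact, Kähler and simply connected, with $H^{2,0}$ spanned by a symplectic form. We write $(x,y)$ for the bilinear form of a lattice, and $v_p$ for the $p$-adic valuation. For Type $K3^{[n]}$ with $n\ge2$, the BBF lattice is
$$U^{\oplus3}\oplus E_8(-1)^{\oplus2}\oplus\langle2-2n\rangle.$$
For Type OG10 it is even, of rank $24$ and discriminant $3$. We set
$$\Lambda_0:=U^{\oplus2}\oplus E_8(-1)^{\oplus2}.$$

## 2. Moduli spaces and twistor families

### 2.1. One twistor family

Let $X_t$ be a fiber of the twistor family of $(X,\omega)$, with twistor Kähler class $\omega_t$. The smooth manifolds underlying $X$ and $X_t$ are the same.

**Proposition 2.1** (Verbitsky). *There is a homeomorphism $M_{\overline{\mathbf w}}(X,\omega)\to M_{\overline{\mathbf w}}(X_t,\omega_t)$ under which the universal bundles are topologically isomorphic.*

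*Proof.* We recall how this follows from [Ve1]. The Kobayashi–Hitchin correspondence [AB, LT] identifies $M_{\overline{\mathbf w}}(X,\omega)$, as a topological space, with the space of gauge classes of irreducible Hermite–Einstein $\mathrm{PU}(r)$-connections with characteristic classes $(\eta,s)$.

Such a connection has trivial stabilizer. Indeed, write the projective bundle as $\mathbb P(\mathcal E)$ with $\mathcal E$ a stable twisted bundle. An automorphism comes from an isomorphism $\mathcal E\cong\mathcal E\otimes\mathcal L$ with $\mathcal L$ a torsion line bundle. Now $\mathcal L$ is trivial because $X$ is simply connected, and $\mathcal E$ is simple. Thus the universal projective bundle is the restriction of the gauge-theoretic universal bundle.

The class $s$ has type $(2,2)$ on every twistor fiber. By [Ve1, Thms. 2.5 and 11.1], a connection with these characteristic classes is Hermite–Einstein on a twistor fiber if and only if its curvature is invariant under the $\mathrm{SU}(2)$ of the hyperkähler metric. This condition does not depend on the fiber, and neither does irreducibility. Hence the two moduli spaces are the same space of connections. ∎

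### 2.2. Chains of twistor families

If $H^{1,1}_{\mathbb Z}(X')=0$, then every nonzero subsheaf of a twisted bundle on $X'$ has the same slope as the bundle. Hence stability does not depend on the Kähler class, and we drop the latter from the notation.

We use the following consequence of twistor connectedness and the global Torelli theorem, see [Ve2], [Hu, §§3 and 5] and [Ma2]. Let $g\colon H^2(X_0;\mathbb Z)\to H^2(X';\mathbb Z)$ be a parallel transport operator, where $H^{1,1}_{\mathbb Z}$ vanishes on both manifolds. Then $g$ is induced by a chain $X_0,X_1,\dots,X_k=X'$, in which each $X_i$ is a twistor deformation of $X_{i-1}$ and $H^{1,1}_{\mathbb Z}(X_i)=0$.

**Proposition 2.2.** *Let $\omega$ be generic, and let $g\colon H^2(X;\mathbb Z)\to H^2(X';\mathbb Z)$ be a parallel transport operator with $H^{1,1}_{\mathbb Z}(X')=0$. There are a diffeomorphism $X\to X'$ inducing $g$ and a homeomorphism*
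$$\tau_g\colon M_{\overline{\mathbf w}}(X,\omega)\longrightarrow M_{g\overline{\mathbf w}}(X')$$
*whose product identifies the universal bundles topologically. Here $g\overline{\mathbf w}=(r,g\eta,s')$, where $s'$ is the same combination as $s$ of $c_2$ and the dual BBF class.*

*Proof.* Since $\omega$ is generic, a very general fiber $X_0$ of its twistor family has $H^{1,1}_{\mathbb Z}(X_0)=0$. Join $X_0$ to $X'$ by a chain as above, chosen so that the total parallel transport is $g$. Apply Proposition 2.1 to each link. ∎

We do not claim that $\tau_g$ is independent of the chain.

**Lemma 2.3.** *A homeomorphism of reduced complex spaces maps irreducible components to irreducible components, and lifts to their normalizations.*

*Proof.* The first statement is [GL, Lemma A.8]. Let $\pi\colon\widetilde Y\to Y$ be a normalization. For $V\subset Y$ open, the connected components of $\pi^{-1}(V)$ correspond to the irreducible components of $V$, and these sets form a basis for the topology of $\widetilde Y$. A point of $\pi^{-1}(y)$ amounts to a compatible choice of an irreducible component through $y$ in every open neighborhood of $y$. By the first statement, all of this is preserved by homeomorphisms. ∎

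## 3. The Donaldson–Mukai map

### 3.1. Behavior under transport

Let $\dim X=2n$. Define $\mathbf D\colon H^2(X)\to H^{4n-2}(X)$ by $\int_X\mathbf D(\alpha)\beta=q_X(\alpha,\beta)$. Let $Y$ be a compact irreducible component of $M_{\overline{\mathbf w}}(X,\omega)$, and let $\mathcal P$ be the pull-back of the universal bundle to $X\times\widetilde Y$. Set
$$\lambda_Y(\alpha):=\int_X\Delta(\mathcal P)\cdot\mathbf D(\alpha)\in H^2(\widetilde Y;\mathbb Q),$$
$$L(Y):=\{\alpha\in H^2(X;\mathbb Q)\mid\lambda_Y(\alpha)\text{ is integral}\}.$$

These definitions are topological. By Proposition 2.2 and Lemma 2.3, $Y':=\tau_g(Y)$ is a compact irreducible component. Identifying the cohomology rings of $\widetilde Y$ and $\widetilde{Y'}$ by the lift of $\tau_g$, we have
$$\lambda_{Y'}\circ g=\lambda_Y,\qquad L(Y')=gL(Y).\tag{3.1}$$

**Proposition 3.1.** *Let $\Gamma_\eta\subset\operatorname{Mon}^2(X)$ be the stabilizer of $\eta$. The $\Gamma_\eta$-orbit of $L(Y)$ has at most $\nu(Y)$ elements.*

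*Proof.* Fix a parallel transport operator $g_0$ from $X$ to some $X'$ with $H^{1,1}_{\mathbb Z}(X')=0$, and let $g\in\Gamma_\eta$. Since $g_0g\overline{\mathbf w}=g_0\overline{\mathbf w}$, the composition $\tau_{g_0}^{-1}\circ\tau_{g_0g}$ is a homeomorphism of $M_{\overline{\mathbf w}}(X,\omega)$ with itself. It maps $Y$ to a component $Y_g$ homeomorphic to $Y$. By (3.1) we have $L(Y_g)=gL(Y)$. ∎

### 3.2. The map is a similitude

Let $Y$ be a HK component, with normalization $W$ of dimension $2m$.

**Lemma 3.2.** *We have $q_W(\lambda_Y(\omega))>0$.*

*Proof.* We use the fiber integral formula for the Petersson–Weil form, see [BS]. The Hermite–Einstein metrics on the bundles $\mathcal P|_{X\times\{w\}}$ depend smoothly on $w\in W$. Write the curvature of the resulting Chern connection on $X\times W$ as $F=F_X+F_{XW}+F_W$.

The class $\mathbf D(\omega)$ is a positive multiple of $\omega^{2n-1}$. Hence, up to a nonzero real factor, $\lambda_Y(\omega)$ is represented by
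$$\int_X\operatorname{tr}(F\wedge F)\wedge\omega^{2n-1}=\int_X\operatorname{tr}(F_{XW}\wedge F_{XW})\wedge\omega^{2n-1}.$$
The term containing $F_X\wedge F_W$ vanishes because $F_X\wedge\omega^{2n-1}=0$.

Let $\xi$ be a tangent vector of type $(1,0)$. The value of the right-hand side on $(\xi,\bar\xi)$ is a fixed nonzero multiple of $\|\iota_\xi F_{XW}\|^2_{L^2}$. Up to sign, $\iota_\xi F_{XW}$ represents the Kodaira–Spencer class of $\xi$. The map from $W$ to the moduli space is an immersion at a general point.

Therefore one of $\pm\lambda_Y(\omega)$ is represented by a semipositive $(1,1)$-form which is positive somewhere. Such a class is nef with positive top self-intersection, and so it has positive BBF square. ∎

**Proposition 3.3.** *There is a positive rational number $c(Y)$ such that $q_W\circ\lambda_Y=c(Y)\,q_X$.*

*Proof.* Let $X'$ and $g$ be as in Proposition 2.2, let $Y'=\tau_g(Y)$, and let $\sigma'$ be a symplectic form on $X'$. Let $Z\to\widetilde{Y'}$ be a resolution of singularities.

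The class $\mathbf D(\sigma')$ is represented by a form of type $(2n,2n-2)$. The discriminant of the universal bundle on $X'\times Z$ is represented by a Chern form of type $(2,2)$. Thus the pull-back of $\lambda_{Y'}(\sigma')$ to $Z$ is represented by a $(2,0)$-form. (We do not need $Z$ to be Kähler.) The $2m$-th power of this form vanishes. Since $Z\to\widetilde{Y'}$ has degree one, we get $\lambda_{Y'}(\sigma')^{2m}=0$.

By (3.1) and Fujiki's formula on $W$,
$$q_W\big(\lambda_Y(g^{-1}\sigma')\big)=0.$$
As $(X',g)$ varies, the points $[g^{-1}\sigma']$ are Zariski dense in the quadric $\{q_X=0\}$. Hence $q_W\circ\lambda_Y$ is a rational multiple of $q_X$. The multiple is positive by Lemma 3.2. ∎

## 4. Lattices with small orbits

### 4.1. Set up

Let $K=\Lambda_0\oplus K_1$ be a nondegenerate even lattice. Let $(e,f)$ and $(e',f')$ be standard bases of the two hyperbolic planes in $\Lambda_0$, and let $K':=K\cap\langle e,f\rangle^\perp$. For $u\in\{e,f\}$ and $x\in K'$, the *Eichler transvection* (see [GHS, §3]) is the isometry
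$$t(u,x)(y):=y-(x,y)u+(u,y)x-\tfrac12(x,x)(u,y)u.\tag{4.1}$$
Let $G(K)$ be the group generated by these isometries. Let $G_0$ be the subgroup generated by those with $x\in\Lambda_0$.

Throughout this section we are given:

- an even nondegenerate lattice $H$ of rank $23$ or $24$, with cyclic discriminant group;
- a linear map $\lambda\colon K_{\mathbb Q}\to H_{\mathbb Q}$ such that $(\lambda x,\lambda y)=c\,(x,y)$, where $c\in\mathbb Q_{>0}$.

We set
$$L:=\lambda^{-1}(H),\qquad L_0:=L\cap\Lambda_{0,\mathbb Q}.$$
Then $L$ is a finitely generated subgroup which spans $K_{\mathbb Q}$, and $\lambda(L_0)$ is primitive in $H$. Multiplying $\lambda$ by a nonzero rational number changes neither $c$ modulo squares nor the size of the orbits of $L$.

For every prime $p$, the radical of the form on $H/pH$ has dimension at most $1$. Therefore
$$\text{a totally isotropic subspace of }H/pH\text{ has dimension at most }12.\tag{4.2}$$

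### 4.2. Multipliers which are not squares

**Proposition 4.1.** *If $v_p(c)$ is odd, then the $G_0$-orbit of $L$ has more than $p^{45}$ elements.*

*Proof.* Rescale $\lambda$ so that $v_p(c)=-1$. Let $F(L)$ be the image of $L\cap\Lambda_0$ in $\Lambda_0/p\Lambda_0$. Then $F(gL)=gF(L)$ for $g\in G_0$, so it suffices to bound the orbit of $F(L)$ from below.

If $x\in L\cap\Lambda_0$, then $c\,(x,x)/2$ is an integer because $H$ is even. Hence $p$ divides $(x,x)/2$. Thus $F(L)$ is totally singular for the split quadratic form $(x,x)/2$ on $\Lambda_0/p\Lambda_0\cong\mathbb F_p^{20}$. In particular $\dim F(L)\le10$.

We claim that $\dim F(L)\ge8$. Choose a basis $u_1,\dots,u_{20}$ of $\Lambda_0$ and positive rational numbers $d_i$ such that the $d_iu_i$ form a basis of $L_0$. The subspace $F(L)$ is spanned by the $u_i$ with $v_p(d_i)\le0$. If $v_p(d_i)\ge1$ and $v_p(d_j)\ge1$, then the integer
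$$\big(\lambda(d_iu_i),\lambda(d_ju_j)\big)=c\,d_id_j\,(u_i,u_j)$$
is divisible by $p$. The vectors $\lambda(d_iu_i)$ are linearly independent modulo $p$, because $\lambda(L_0)$ is primitive. So those with $v_p(d_i)\ge1$ span a totally isotropic subspace of $H/pH$ of dimension $20-\dim F(L)$. The claim follows from (4.2).

Modulo $p$, the generators $t(e,x)$ and $t(f,x)$ of $G_0$ give the unipotent radicals of the stabilizers of the two opposite singular lines $\langle e\rangle$ and $\langle f\rangle$. These radicals generate $\Omega^+_{20}(\mathbb F_p)$. This group has two orbits on totally singular subspaces of dimension $10$, each of cardinality
$$P:=\prod_{i=1}^9(p^i+1)>p^{45},$$
and it is transitive on those of any given smaller dimension [Ta, Ch. 11].

A totally singular subspace of dimension $9$ lies in exactly one maximal subspace of a given family. One of dimension $8$ lies in exactly $p+1$ of them. On the other hand, a maximal subspace contains more than $p+1$ subspaces of either dimension. By double counting, the orbits in dimensions $8$ and $9$ have more than $P$ elements. ∎

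### 4.3. Invariant lattices

**Proposition 4.2.** *Suppose that $L$ is invariant under $G(K)$. Then there is a positive rational number $\rho$ such that $\rho\lambda$ is isometric and maps $K$ into $H$.*

*Proof.* The operators $A(u,x):=t(u,x)-\mathrm{Id}$ preserve $L$. By (4.1),
$$A(u,e')A(u,f')(y)=-(u,y)u\qquad\text{for }u\in\{e,f\}.$$
Hence the maps $y\mapsto(e,y)e$ and $y\mapsto(f,y)f$ preserve $L$. Define $\rho>0$ by $L\cap\mathbb Qe=\mathbb Z\rho e$. It follows that $L\cap\mathbb Qf=\mathbb Z\rho f$, and that
$$(e,L)\subset\rho\mathbb Z,\qquad(f,L)\subset\rho\mathbb Z.\tag{4.3}$$

Let $x\in K'$. Since
$$A(e,x)(\rho f)=\rho x-\tfrac12(x,x)\rho e$$
and $K$ is even, we get $\rho x\in L$. Thus
$$\rho K\subset L.\tag{4.4}$$

Next let $y\in L$. We have
$$\big(f,A(e,x)y\big)=-(x,y)-\tfrac12(x,x)(e,y),$$
so (4.3) gives $(x,y)\in\rho\mathbb Z$. Hence $(K,L)\subset\rho\mathbb Z$. Since $\Lambda_0$ is unimodular, this and (4.4) imply $L_0=\rho\Lambda_0$.

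Set $\varphi:=\rho\lambda$. Then $\varphi(K)\subset H$, and $\varphi(\Lambda_0)$ is a primitive sublattice of $H$ of rank $20$. The multiplier $\rho^2c$ of $\varphi$ equals $(\varphi e,\varphi f)$, so it is a positive integer. If a prime $p$ divided it, the image of $\varphi(\Lambda_0)$ in $H/pH$ would be totally isotropic of dimension $20$. This contradicts (4.2). Hence $\rho^2c=1$. ∎

### 4.4. Transvections are monodromy operators

**Lemma 4.3.** *Let $X$ be of Type $K3^{[n]}$ with $n\ge2$, let $\Lambda:=H^2(X;\mathbb Z)$, and let $\gamma\in\Lambda$.*

1. *The sublattice $\gamma^\perp$ contains a copy of $\Lambda_0$.*
2. *Let $K\subset\Lambda$ be a nondegenerate sublattice containing this copy. Formula (4.1) extends each generator $t(u,x)$ of $G(K)$ to an element of $\operatorname{Mon}^2(X)$, and*
$$t(u,x)(\gamma)=\gamma-(x,\gamma)u.\tag{4.5}$$

*Proof.* (1): Write $\Lambda=\Lambda_{K3}\oplus\mathbb Z\delta$. The component of $\gamma$ in the $K3$ lattice is a multiple of a primitive vector. Every primitive vector of $\Lambda_{K3}$ lies in a hyperbolic plane, and the orthogonal complement of that plane in $\Lambda_{K3}$ is isometric to $\Lambda_0$.

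(2): Since $\Lambda_0$ is unimodular, it is an orthogonal summand of $K$, so $G(K)$ is defined. By (4.1), $t(u,x)$ acts trivially on $\Lambda^\vee/\Lambda$. It is joined to the identity by the real isometries $t(u,\varepsilon x)$ with $0\le\varepsilon\le1$, so it is orientation preserving. By Markman [Ma1, §9], every orientation preserving isometry which acts by $\pm1$ on $\Lambda^\vee/\Lambda$ is a monodromy operator. Lastly, (4.5) holds because $(u,\gamma)=0$. ∎

## 5. Proofs of the main results

### 5.1. The proof of Theorem 1.1

We need the following result.

**Theorem 5.1.** *Let $W$ be a HK manifold of dimension $2m$, where $m\in\{2,3\}$ or $m\ge10$. Then $b_2(W)\le23$, with equality if and only if $W$ is of Type $K3^{[m]}$.*

For $m\ge10$ this is [FWZ, Thm. 1.1]. The inequality is due to Guan [Gu] for $m=2$, and to Fu, Wang, Wang and Zheng for $m=3$. In both cases equality was characterized by Fu, Wang and Zheng; see [FWZ, §1] for the statements and references. Theorems 1.2 and 1.3 do not depend on Theorem 5.1.

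The map $\lambda_Y$ is a morphism of Hodge structures, because it is defined by a Chern class of a holomorphic bundle on $X\times W$. It is a similitude by Proposition 3.3, and hence it is injective. This proves Item (1).

In particular $b_2(W)\ge23$ in Item (2), and $b_2(W)\ge24$ in Item (3). So $W$ is not a $K3$ surface, and both items follow from Theorem 5.1. ∎

### 5.2. The proof of Theorem 1.2

Let $\Lambda:=H^2(X;\mathbb Z)$. Write $\eta=[(r/N)\gamma]$ with $\gamma\in\Lambda$. Then
$$K_\eta=\{x\in\Lambda\mid(x,\gamma)\equiv0\pmod N\}.$$
Choose $\Lambda_0\subset\gamma^\perp\subset K_\eta$ as in Lemma 4.3. By (4.5), the generators of $G(K_\eta)$ fix $\gamma$ modulo $N\Lambda$. Hence
$$G(K_\eta)\subset\Gamma_\eta.\tag{5.1}$$

By Theorem 1.1(1), we are in the situation of Section 4 with
$$K=K_\eta,\qquad H=H^2(W;\mathbb Z),\qquad\lambda=\lambda_Y,\qquad L=L(Y).$$
If $v_p(c(Y))$ is odd, then Propositions 3.1 and 4.1 give $\nu(Y)>p^{45}$. So if $\nu(Y)\le2^{45}$, the positive number $c(Y)$ is a square. This proves Item (1).

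If $W$ is of Type $K3^{[m]}$, we obtain a rational isometry between lattices of rank $23$ whose discriminants have absolute values $2(n-1)$ and $2(m-1)$. Item (2) follows. ∎

### 5.3. The proof of Theorem 1.3

By Proposition 3.1 and (5.1), $L(Y)$ is invariant under $G(K_\eta)$. Proposition 4.2 gives the map $\varphi$.

Suppose that $W$ is of Type $K3^{[m]}$. Computing the discriminant of $K_\eta$ from each of its two embeddings, we get
$$2(n-1)\,[\Lambda:K_\eta]^2=2(m-1)\,[H^2(W;\mathbb Z):\varphi(K_\eta)]^2.$$
This is the equality in (1.1). The inequality holds because $[\Lambda:K_\eta]$ divides $N$. ∎

### 5.4. The proof of Corollary 1.4

Item (1) is the case $n=2$ of Theorem 1.2(2).

Suppose that $\nu(Y)=1$. Set $H:=H^2(W;\mathbb Z)$, $N':=[\Lambda:K_\eta]$ and $k:=[H:\varphi(K_\eta)]$. By (1.1) we have $N'=ak$, and hence $a$ divides $N$.

Suppose that $N$ is even and $N/a$ is odd. Then both $k$ and $N/N'$ are odd. Since $N/N'=\gcd(N,\operatorname{div}\gamma)$, the class of $\gamma$ does not belong to the radical of $\Lambda/2\Lambda$.

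The form on $\Lambda/2\Lambda$ is alternating of rank $22$, so its restriction to the hyperplane orthogonal to $\gamma$ has rank $20$. The image of $K_\eta$ lies in this hyperplane. Thus the form on $K_\eta/2K_\eta$ has rank at most $20$. Since $k$ is odd, $\varphi$ identifies this form with the form on $H/2H$, which has rank $22$. This contradiction proves Item (2).

If $\eta=0$, then $N'=a=k=1$. So $\varphi$ is an integral Hodge isometry between the second cohomology groups of two manifolds of Type $K3^{[2]}$. Item (3) follows from the global Torelli theorem for this deformation type [Ma1, §9]. ∎

### 5.5. The proof of Theorem 1.6

Since $(X,h)$ is very general, $T(X)=h^\perp$ has rank $22$, and $T(X)_{\mathbb Q}$ is a simple Hodge structure with endomorphism algebra $\mathbb Q$. A nonzero morphism $\lambda\colon T(X)_{\mathbb Q}\to H^2(W;\mathbb Q)$ is therefore an isomorphism onto $T(W)_{\mathbb Q}$, and it is unique up to a scalar. It is a similitude, and evaluation on $H^{2,0}\oplus H^{0,2}$ shows that its multiplier is positive. Since $W$ is projective, $b_2(W)\ge23$. Item (1) follows from Theorem 5.1.

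Embed the polarized deformations of $(X,h)$ by a fixed large multiple of the polarization. Let $B$ be the smooth connected open subset of the Hilbert scheme which parametrizes them. The monodromy group of this family on $H^2(X;\mathbb Z)$ is the stabilizer of $h$ in $\operatorname{Mon}^2(X)$, see [Ma1, §7]. It does not change if $B$ is replaced by a dense Zariski open subset.

By our hypothesis on the Chern character, there is a relative moduli space over $B$, and its very general fiber is irreducible. After shrinking $B$, the normalizations of the fibers form a smooth projective family. Hence $\pi_1(B)$ also acts on $H^2(W;\mathbb Z)$.

At a very general point of $B$, the space of Hodge morphisms $T(X)_{\mathbb Q}\to H^2(W;\mathbb Q)$ is invariant under monodromy. This space is the line $\mathbb Q\lambda$, and monodromy preserves its integral elements. So monodromy multiplies $\lambda$ by $\pm1$. It follows that $L:=\lambda^{-1}H^2(W;\mathbb Z)$ is invariant under the stabilizer of $h$.

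Apply Lemma 4.3 with $\gamma=h$ and $K=T(X)$. By (4.5), this stabilizer contains $G(T(X))$. By Proposition 4.2, a positive rational multiple of $\lambda$ is isometric and maps $T(X)$ into $H^2(W;\mathbb Z)\cap T(W)_{\mathbb Q}=T(W)$. This proves Item (2). ∎
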